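\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bv}{\operatorname{bv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof of a boundary value theorem]{A short proof of the
boundary value theorem for zero solutions of hypoelliptic operators in
ultradistribution spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debrouwere and Kalmes characterized, for a class of hypoelliptic operators
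$P(D_x,D_t)$, the zero solutions that have ultradistributional boundary values
on the hyperplane $t=0$, and they showed that the boundary data may be
prescribed arbitrarily. We give a short proof of these theorems in their full
generality. The equation is treated as a first order system in $t$. Boundary
values are then obtained by repeated integration by parts in one variable, and
solutions with given boundary values by a Fourier integral. Neither almost zero
solutions nor parametrices of ultradifferential operators are needed.

\medskip
\noindent Keywords: Semi-elliptic operators; Boundary values;
Ultradistributions; First order systems.

\medskip
\noindent MSC 2020: 35H10; 35G15; 46F05; 46F20
\end{abstract}

\maketitle

\section{Introduction}

The representation of generalized functions as jumps of holomorphic functions
originates with K\"othe \cite{Kothe} and Tillmann \cite{Tillmann}. Komatsu
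determined the growth conditions that correspond to ultradistributions, for
holomorphic functions in \cite{Komatsu} and for harmonic functions in
\cite{Komatsu1991}, and Matsuzawa \cite{Matsuzawa} treated the heat equation.
For a general hypoelliptic operator $P(D)=P(D_x,D_t)$ with constant
coefficients, the distributional theory is due to Langenbruch \cite{L78}. He
also investigated formal boundary values and related them to Gevrey
ultradistributions \cite{L79a,L79b}.

Debrouwere and Kalmes \cite{DK} developed a theory for ultradistributions of
Beurling and Roumieu type that contains the holomorphic, harmonic and caloric
cases. The purpose of this article is to give a simpler proof of their main
results.

We first state these results for Gevrey classes. Let $V\subseteq\R^{d+1}$ be
open and let $X=V\cap\R^d$, where $\R^d$ is identified with the hyperplane
$t=0$. Denote by $C^\infty_P(V\setminus X)$ the space of smooth solutions of
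$P(D)f=0$ on $V\setminus X$. For $\sigma>1$, the symbol $\DD'^{[\sigma]}(X)$
stands for either of the spaces $\DD'^{(\sigma)}(X)$ and
$\DD'^{\{\sigma\}}(X)$ of Gevrey ultradistributions of Beurling and Roumieu
type. We say that $\bv(f)$ exists in $\DD'^{[\sigma]}(X)$ if the limit
\begin{equation}\label{eq:bv}
\langle\bv(f),\varphi\rangle=\lim_{t,s\to0^+}\int_X
\bigl(f(x,t)-f(x,-s)\bigr)\varphi(x)\,dx
\end{equation}
exists for every test function $\varphi$ of the class in question. For
$\rho>1$, let $C^\infty_{P,(\rho)}(V\setminus X)$, respectively
$C^\infty_{P,\{\rho\}}(V\setminus X)$, consist of those
$f\in C^\infty_P(V\setminus X)$ such that, for each compact $K\subset V$,
\[
\sup_{(x,t)\in K\setminus X}|f(x,t)|\,e^{-h|t|^{-1/(\rho-1)}}<\infty
\]
for some $h>0$, respectively for all $h>0$. The topologies are described in
Section \ref{sec:bv}.

\begin{theorem}[{\cite[Theorem 1.1]{DK}}]\label{thm:gevrey}
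Let $P(D)$ be semi-elliptic, of order $n$ in each of $x_1,\dots,x_d$ and of
order $m$ in $t$. Put $a=n/m$ and $\bv^m(f)=(\bv(D_t^jf))_{0\le j\le m-1}$.
\begin{itemize}
\item[$(a)$] Let $\sigma>\max\{1,1/a\}$. For $f\in C^\infty_P(V\setminus X)$
the following are equivalent:
\begin{itemize}
\item[$(i)$] $f\in C^\infty_{P,[a\sigma]}(V\setminus X)$.
\item[$(ii)$] $\bv(f)$ exists in $\DD'^{[\sigma]}(X)$.
\item[$(iii)$] For each open, relatively compact $Y\subset X$, the functions
$f(\cdot,t)$ stay bounded in $\DD'^{[\sigma]}(Y)$ as $t\to0$.
\end{itemize}
They imply that $\bv(D_t^lf)$ exists for all $l\in\N_0$. If $V$ is $P$-convex
for supports, then
\[
0\longrightarrow C^\infty_P(V)\longrightarrow
C^\infty_{P,[a\sigma]}(V\setminus X)\xrightarrow{\ \bv^m\ }
\DD'^{[\sigma]}(X)^m\longrightarrow0
\]
is exact and $\bv^m$ is continuous and open.
\item[$(b)$] Let $\sigma=1/a>1$. Then $\bv(f)$ exists in
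$\DD'^{\{\sigma\}}(X)$ for every $f\in C^\infty_P(V\setminus X)$. If $V$ is
$P$-convex for supports, then
\[
0\longrightarrow C^\infty_P(V)\longrightarrow
C^\infty_{P}(V\setminus X)\xrightarrow{\ \bv^m\ }
\DD'^{\{\sigma\}}(X)^m\longrightarrow0
\]
is exact and $\bv^m$ is continuous and open.
\end{itemize}
The convexity hypothesis is satisfied by $V=X\times I$ for every open interval
$I\ni0$.
\end{theorem}

Theorem \ref{thm:gevrey} is a special case of two results on classes defined by
weight sequences \cite[Theorems 6.6 and 6.7]{DK}. We prove these as Theorems
\ref{thm:main1} and \ref{thm:main2}, with no additional hypothesis. The further
results of \cite{DK}, on almost zero solutions and on distributions, are not
discussed here.

The proof in \cite{DK} has three substantial components. Test functions are
extended to almost zero solutions of the transposed equation, in analogy with
the almost analytic extensions of Dyn'kin \cite{Dynkin}, Petzsche
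\cite{Petzsche} and Petzsche and Vogt \cite{PV}; see \cite{DV} for the harmonic
case. A special fundamental solution is constructed and all of its derivatives
are estimated near $t=0$. Finally, parametrices of ultradifferential operators
with small support, taken from \cite{GC}, reduce several steps to the case of
distributions. We use none of the three. Instead we write $P(D)f=0$ as a system
$D_tF=A(D_x)F$ and argue as follows.
\begin{enumerate}
\item The system bounds all derivatives of $u(t)=\int F(x,t)\varphi(x)\,dx$. A
Taylor formula whose base point approaches $0$ as the order increases then
shows that $u$ is bounded (Lemma \ref{lem:taylor}). The limiting case $(b)$
requires no separate treatment.
\item The decaying part of $e^{itA(\xi)}$ yields a solution with any given
compactly supported jump. Its growth is read off from the inequality
$y^p/p!\le e^y$.
\item A solution without jump satisfies a mean value formula across $t=0$, and
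is therefore smooth.
\end{enumerate}

Several ideas are borrowed. The components of $F$ are the expressions
$P_{(j)}(D)f$ that occur in Green's formula in \cite{DK}. The base points in
Lemma \ref{lem:taylor} are the cut-off points of the modified Taylor series in
\cite{Dynkin,Petzsche}, and the lemma may be seen as a transposed form of that
construction in which no cut-off functions remain. Integrating an equation in
the normal variable, and obtaining a mean value formula from a fundamental
solution, are classical devices (cf.\ \cite[Section 4.4]{H1}). So is the use of
spectral projections to construct Poisson integrals. As in \cite{DK}, we rely
on the interior Gevrey regularity of zero solutions, on Malgrange's
surjectivity theorem and on De Wilde's open mapping theorem.

Section \ref{sec:prelim} fixes the notation and recalls the facts we use.
Section \ref{sec:bv} establishes the existence of boundary values, and Section
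\ref{sec:poisson} constructs the Poisson integral. The main results follow in
Section \ref{sec:main}, and Theorem \ref{thm:gevrey} is deduced in Section
\ref{sec:gevrey}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V\subseteq\R^{d+1}$ is open, $X=V\cap\R^d$, and $D=-i\partial$.
The notation $K\Subset V$ means that $K$ is a compact subset of $V$. The letter
$C$ denotes constants that may change from line to line.

\subsection{Partial differential operators}
Let
\[
P(\xi,\tau)=\sum_{k=0}^mQ_k(\xi)\tau^k,\qquad m\ge1,\quad Q_m=1.
\]
Up to a constant factor, every non-constant hypoelliptic polynomial has this
form \cite[Example 11.2.8]{H2}. For $a>0$ we consider the conditions
\begin{gather}
\deg Q_k\le a(m-k),\qquad 0\le k\le m,\label{eq:deg}\\
|\operatorname{Im}\tau|\ge c_0|\xi|^a\quad\text{whenever }
P(\xi,\tau)=0,\ \xi\in\R^d,\ |\xi|\ge R,\label{eq:roots}
\end{gather}
where $c_0,R>0$ are suitable constants. In \cite{DK}, the least $a$ satisfying
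\eqref{eq:deg} is called $b_0$ and the largest $a$ satisfying \eqref{eq:roots}
is called $a_0$. The main results there assume $a_0=b_0$, so that both
conditions hold with $a=a_0$.

Recall that $P$ is \emph{semi-elliptic of order $n$ in each $\xi_j$} if it
contains only monomials $\xi^\alpha\tau^k$ with $|\alpha|/n+k/m\le1$, and the
sum of its terms with $|\alpha|/n+k/m=1$ has no zero in
$\R^{d+1}\setminus\{0\}$.

\begin{lemma}\label{lem:semi}
Conditions \eqref{eq:deg} and \eqref{eq:roots} hold if and only if $n=am$ is an
integer and $P$ is semi-elliptic of order $n$ in each $\xi_j$.
\end{lemma}

\begin{proof}
Both statements include \eqref{eq:deg}, which we therefore assume. Let $P^0$ be
the sum of the terms of $P$ with $|\alpha|=a(m-k)$. As $\rho\to\infty$, the
monic polynomials $z\mapsto\rho^{-am}P(\rho\eta,\rho^az)$ converge to
$P^0(\eta,\cdot)$, uniformly for $|\eta|=1$. By the continuity of roots,
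\eqref{eq:roots} holds precisely when $P^0(\eta,z)\ne0$ for all $|\eta|=1$ and
$z\in\R$. Since $P^0$ is quasi-homogeneous and $P^0(0,\tau)=\tau^m$, this means
that $P^0$ has no zero in $\R^{d+1}\setminus\{0\}$. In that case $P^0(\cdot,0)$
is a non-zero homogeneous polynomial of degree $am$, so $am\in\N$.
\end{proof}

\emph{From now on we assume \eqref{eq:deg} and \eqref{eq:roots}, and we put
$n=am$.} We use two classical theorems.
\begin{itemize}
\item[(R)] \cite[Section 11.4]{H2}, \cite[Theorems 7.4 and 7.7]{Treves}. Every
distribution solution of $P(D)f=0$ on an open set is smooth, and on each
compact subset it satisfies
\[
|D_x^\alpha D_t^lf|\le C^{|\alpha|+l+1}\,
|\alpha|!^{\max\{1,1/a\}}\,l!^{\max\{1,a\}},\qquad
\alpha\in\N_0^d,\ l\in\N_0.
\]
Moreover, on zero solutions the $C^\infty$-topology agrees with the topology of
locally uniform convergence.
\item[(S)] \cite[Section 10.6]{H2}. The map $P(D):C^\infty(V)\to C^\infty(V)$
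is surjective if $V$ is \emph{$P$-convex for supports}. This means that for
each $K\Subset V$ there is $K'\Subset V$ that contains the support of every
$\varphi\in\DD(V)$ with $\supp P(-D)\varphi\subseteq K$.
\end{itemize}

Let $P_{(j)}(\xi,\tau)=\sum_{k=j}^mQ_k(\xi)\tau^{k-j}$. To a zero solution $f$
we always associate the vector $F=(F_1,\dots,F_m)$ with $F_j=P_{(j)}(D)f$. Then
$F_m=f$ and, with $F_0=0$,
\begin{equation}\label{eq:horner}
D_tF_j=F_{j-1}-Q_{j-1}(D_x)F_m,\qquad j=1,\dots,m.
\end{equation}
Conversely, if a vector of distributions $F$ solves \eqref{eq:horner}, then
descending induction gives $F_j=P_{(j)}(D)F_m$ and $P(D)F_m=0$. We write
\eqref{eq:horner} as
\[
D_tF=A(D_x)F.
\]
Here $A(\xi)$ is the companion matrix of $P(\xi,\cdot)$, and its eigenvalues
are the roots of $P(\xi,\cdot)$. Put
\[
\lambda=\lambda(\xi)=(1+|\xi|)^a,\qquad
\Lambda=\operatorname{diag}(\lambda,\lambda^2,\dots,\lambda^m).
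\]
By \eqref{eq:deg} we have $|A_{ij}|\le C\lambda^{1+j-i}$. Hence there is $L>0$
such that, in the operator norm,
\begin{equation}\label{eq:B}
A=\lambda\,\Lambda^{-1}B\Lambda\ \text{ with }\ |B(\xi)|\le L,
\qquad |A(\xi)^p|\le\lambda^{m-1}(L\lambda)^p.
\end{equation}

\subsection{Weight sequences}
A \emph{weight sequence} is a positive sequence $M=(M_p)_{p\in\N_0}$ with
$M_0=M_1=1$ such that, for some $C,H\ge1$,
\[
M_p^2\le M_{p-1}M_{p+1},\qquad M_{p+q}\le CH^{p+q}M_pM_q,\qquad
\sum_{p\ge1}M_p^{-1/p}<\infty.
\]
These are Komatsu's conditions $(M.1)$, $(M.2)$ and $(M.3)'$. We write
$M'\subset M$ if $M'_p=O(h^pM_p)$ for some $h>0$, and $M'\prec M$ if this holds
for all $h>0$. The first and third conditions imply $p!\prec M$. The associated
function $\omega_M(\rho)=\sup_p\log(\rho^p/M_p)$ satisfies
\begin{equation}\label{eq:omega}
\log\rho=o(\omega_M(\rho))\ \text{ as }\rho\to\infty,\qquad
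2\omega_M(\rho)\le\omega_M(H\rho)+\log C;
\end{equation}
see \cite[Proposition 3.6]{Komatsu}. The symbol $[M]$ denotes either the
Beurling class $(M)$ or the Roumieu class $\{M\}$. Where the two cases differ,
the Roumieu version is given in parentheses. Set
\[
N_p=\frac{M_p^a}{p!},\qquad \nu_p=\frac{N_p}{N_{p-1}},\qquad
w(t)=\inf_{p\in\N_0}N_pt^p\quad(t>0).
\]
Condition $(M.4)_a$ of \cite{DK} asks that $\nu_p\le C\nu_q$ for $p\le q$.

\emph{From now on $M$ is a weight sequence satisfying $(M.4)_a$, and in the
Beurling case also $p!^{1/a}\prec M$.} In \cite{DK} the last condition is
imposed in the form $p!^{1/\gamma_0}\prec M$ for an index $\gamma_0\le a_0$,
which implies ours.

Replacing $\nu_p$ by $\max_{q\le p}\nu_q$ turns $M$ into an equivalent weight
sequence, and $w$ into a function between $w(t)$ and $w(Ct)$ (cf.\
\cite[Lemma 2.8]{DK}). This affects none of the spaces below, so we assume
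that
\[
1=\nu_1\le\nu_2\le\cdots.
\]
In particular $N_p\ge1$, and thus
\begin{equation}\label{eq:incl}
p!^{\max\{1,1/a\}}\prec M\qquad\bigl(p!^{\max\{1,1/a\}}\subset M\bigr).
\end{equation}
The function $w$ is non-decreasing, $w(t)=1$ for $t\ge1$, and
\begin{equation}\label{eq:w}
w(t)=N_pt^p\qquad\text{for }1/\nu_{p+1}\le t\le1/\nu_p,\ p\ge1.
\end{equation}
If $\nu_p\to\infty$, as is always so in the Beurling case, then
$w(t)=e^{-\omega_N(1/t)}>0$. Otherwise $M$ is equivalent to $p!^{1/a}$ and $w$
vanishes near $0$. In either case, for fixed $t>0$,
\begin{equation}\label{eq:pos}
w(ht)>0\qquad\text{for all $h>0$ (for all large $h$).}
\end{equation}
On the Fourier side we use the weights
\[
\Omega_h(\xi)=\sup_{p\in\N_0}\frac{\lambda(\xi)^p}{h^p\,p!\,N_p}
=\exp\Bigl(a\,\omega_M\bigl((1+|\xi|)/h^{1/a}\bigr)\Bigr),\qquad h>0.
\]
Since $w(ht)\le N_p(ht)^p$ and $(t\lambda)^p/p!\le e^{t\lambda}$ for all $p$,
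we have
\begin{equation}\label{eq:young}
w(ht)\,\Omega_h(\xi)\le e^{t\lambda(\xi)},\qquad h,t>0.
\end{equation}

\subsection{Ultradistributions}
The space $\EE^{[M]}(X)$ consists of the smooth functions $\varphi$ such that,
for each $K\Subset X$,
\begin{equation}\label{eq:norm}
\sup_{\alpha\in\N_0^d}\sup_{x\in K}
\frac{|D^\alpha\varphi(x)|}{h^{|\alpha|}M_{|\alpha|}}<\infty
\quad\text{for all $h>0$ (for some $h>0$)}.
\end{equation}
Its compactly supported elements form $\DD^{[M]}(X)$. Both spaces carry their
usual topologies, and $\EE'^{[M]}(X)$ and $\DD'^{[M]}(X)$ are their strong
duals. The following basic facts can be found in \cite{Komatsu}. The space
$\DD^{[M]}(X)$ is complete, barrelled and nuclear, and it contains partitions
of unity. A subset of it is bounded if and only if the supports of its elements
lie in one compact set and \eqref{eq:norm} holds uniformly. An
\emph{ultradifferential operator of class $[M]$} is a series
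$G(D_x)=\sum c_\alpha D_x^\alpha$ with
$|c_\alpha|M_{|\alpha|}=O(h^{|\alpha|})$ for some $h>0$ (for all $h>0$). Such
operators act continuously on all four spaces, and so does multiplication by
elements of $\EE^{[M]}(X)$. If $f$ is a zero solution of $P(D)$, then
$f(\cdot,t)$ is of class $[M]$ by (R) and \eqref{eq:incl}, so $G(D_x)f$ is
given by a convergent series.

We need only the easy half of the Paley--Wiener theorem. Our convention is
$\widehat\varphi(\xi)=\int e^{-ix\xi}\varphi(x)\,dx$.

\begin{lemma}\label{lem:PW}
Let $q\ge0$.
\begin{itemize}
\item[$(i)$] If $\mathcal B\subset\DD^{[M]}(\R^d)$ is bounded, then for all
$h>0$ (for all large $h$)
\[
\sup_{\varphi\in\mathcal B}\int\lambda^q\,\Omega_h\,|\widehat\varphi|\,d\xi
<\infty.
\]
\item[$(ii)$] If $T\in\EE'^{[M]}(\R^d)$, then for some $h>0$ (for all $h>0$)
\[
\lambda^q|\widehat T|=O\bigl(e^{\omega_M(|\xi|/h)}\bigr),\qquad
\lambda^q|\widehat T|=O(\Omega_h).
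\]
Moreover, $\langle T,\varphi\rangle
=(2\pi)^{-d}\int\widehat T(\xi)\widehat\varphi(-\xi)\,d\xi$ for
$\varphi\in\DD^{[M]}(\R^d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Integration by parts gives
$|\widehat\varphi(\xi)|\le Ce^{-\omega_M(|\xi|/h)}$ for all $h$ (for some $h$),
uniformly in $\varphi\in\mathcal B$. Applying $T$ to $e^{-ix\xi}$ gives
$|\widehat T(\xi)|\le Ce^{\omega_M(|\xi|/h)}$ for some $h$ (for all $h$). By
\eqref{eq:omega}, powers of $\lambda$ and constant factors in front of
$\omega_M$ are absorbed by multiplying $h$ by a fixed constant. This proves the
estimates. The bound on $\widehat\varphi$ also shows that the Fourier inversion
integral for $\varphi$ converges in $\EE^{[M]}(\R^d)$, so $T$ may be applied
under the integral sign.
\end{proof}

\section{Boundary values of zero solutions of $P(D)$}\label{sec:bv}

In this section we show that boundary values exist under a growth condition.
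For $f\in C^\infty(V\setminus X)$, a test function $\varphi$ on $X$ and small
$t\ne0$, we write $\langle f(t),\varphi\rangle=\int f(x,t)\varphi(x)\,dx$. We
call $f$ \emph{weakly bounded} if $\langle f(t),\varphi\rangle$ stays bounded
as $t\to0$ for every $\varphi\in\DD^{[M]}(X)$. By the Banach--Steinhaus
theorem, this is equivalent to the following: whenever $Y$ is open and
$\overline Y\times[-r,r]\Subset V$, the set $\{f(\cdot,t)\mid0<|t|\le r\}$ is
bounded, and hence equicontinuous, in $\DD'^{[M]}(Y)$.

The boundary value $\bv(f)$ is defined by \eqref{eq:bv} with
$\varphi\in\DD^{[M]}(X)$. By Cauchy's criterion, it exists exactly when each
function $\langle f(t),\varphi\rangle$ has limits as $t\to0^+$ and as
$t\to0^-$. In that case $f$ is weakly bounded and $\bv(f)\in\DD'^{[M]}(X)$.

\begin{definition}\label{def:space}
For $K\subseteq V$ and $h>0$ put
\[
\|f\|_{K,h}=\sup_{(x,t)\in K\setminus X}|f(x,t)|\,w(h|t|).
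\]
The space $C^\infty_{P,[M],a}(V\setminus X)$ consists of those
$f\in C^\infty_P(V\setminus X)$ such that, for each $K\Subset V$, we have
$\|f\|_{K,h}<\infty$ for some $h>0$ (for all $h>0$). In the Roumieu case these
seminorms make it a Fr\'echet space. In the Beurling case it carries the
topology of
\[
\varprojlim_{l}\ \varinjlim_{h\to0^+}
\{f\in C^\infty_P(V_l\setminus X)\mid\|f\|_{V_l,h}<\infty\},
\]
where $(V_l)$ is an exhaustion of $V$ by relatively compact open sets.
\end{definition}

These are the spaces of \cite[Section 5]{DK}. In particular, if $M$ is
equivalent to $p!^{1/a}$, then $w$ vanishes near $0$ and
$C^\infty_{P,\{M\},a}(V\setminus X)$ is the Fr\'echet space
$C^\infty_P(V\setminus X)$.

\begin{proposition}\label{prop:limits}
If $f\in C^\infty_P(V\setminus X)$ is weakly bounded, then $\bv(F_j)$ exists
for $j=1,\dots,m$, and $\bv(D_t^lf)$ exists for all $l\in\N_0$.
\end{proposition}

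\begin{proof}
By \eqref{eq:horner},
\begin{equation}\label{eq:paired}
D_t\langle F_j(t),\varphi\rangle=\langle F_{j-1}(t),\varphi\rangle
-\langle f(t),Q_{j-1}(-D_x)\varphi\rangle.
\end{equation}
If $F_{j-1}$ is weakly bounded, then $\langle F_j(t),\varphi\rangle$ has a
bounded derivative for small $t\neq0$, and hence has one-sided limits at $0$.
As $F_0=0$, the first claim follows by induction. The second follows because
$D_t^lf$ is the last component of $A(D_x)^lF$.
\end{proof}

For weakly bounded $f\in C^\infty_P(V\setminus X)$ we may thus define, as in
\cite{DK},
\[
\bv_1^m(f)=\bv(F),\qquad\bv_2^m(f)=(\bv(D_t^jf))_{0\le j\le m-1}.
\]
We have $F_{m-j}=D_t^jf+\sum_{k<j}Q_{m-j+k}(D_x)D_t^kf$. Up to the order of the
components, the two maps therefore differ by a triangular matrix of
differential operators with unit diagonal. Such a matrix is a topological
automorphism of $\DD'^{[M]}(X)^m$, so it is enough to study $\bv^m_1$.

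\begin{proposition}\label{prop:bounded}
Every $f\in C^\infty_{P,[M],a}(V\setminus X)$ is weakly bounded, and the map
$\bv_1^m:C^\infty_{P,[M],a}(V\setminus X)\to\DD'^{[M]}(X)^m$ is continuous.
\end{proposition}

The proof rests on a lemma about functions of one variable.

\begin{lemma}\label{lem:taylor}
Let $h,r>0$ with $w(hr)>0$. Let $u:(0,2r]\to\C^m$ be smooth and let
$S:(0,2r]\to[0,\infty)$ be non-increasing. Suppose that
\[
|u^{(p)}(t)|+|u^{(p+1)}(t)|\le(h/2)^p\,p!\,N_p\,S(t),\qquad
p\in\N_0,\ 0<t\le2r.
\]
Then
\[
\sup_{0<s\le r}|u(s)|\le\frac{2(1+r)}{w(hr)}\,\sup_{0<t\le r}S(t)w(ht).
\]
\end{lemma}

\begin{proof}
Put $t_0=r$ and $t_p=\min\{r,1/(h\nu_p)\}$ for $p\ge1$. Then
\begin{equation}\label{eq:tp}
N_p(ht)^p\le1\ \text{ on }[0,t_p],\qquad
N_p(ht)^p\le\frac{w(ht)}{w(hr)}\ \text{ on }[t_{p+1},t_p].
\end{equation}
The first inequality holds because $N_p\le\nu_p^p$. If $t_{p+1}<r$, then
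$N_p(ht)^p=w(ht)$ on $[t_{p+1},t_p]$ by \eqref{eq:w} (for $p=0$ both sides
equal $1$), and the second inequality follows from $w\le1$. If $t_{p+1}=r$,
then $t=r$ and the second inequality follows from the first.

Fix $0<s\le r$ and let $v(t)=u(s+t)$ for $0\le t\le r$. For every $q\in\N_0$,
\begin{align*}
v(0)={}&\sum_{p=0}^q\left(v^{(p)}(t_p)\frac{(-t_p)^p}{p!}
-\int_{t_{p+1}}^{t_p}v^{(p+1)}(t)\frac{(-t)^p}{p!}\,dt\right)\\
&-\int_0^{t_{q+1}}v^{(q+1)}(t)\frac{(-t)^q}{q!}\,dt.
\end{align*}
For $q=0$ this is the fundamental theorem of calculus. To pass from $q$ to
$q+1$, integrate the last term by parts and split the new integral at
$t_{q+2}$. By hypothesis,
\[
\bigl(|v^{(p)}(t)|+|v^{(p+1)}(t)|\bigr)\frac{t^p}{p!}
\le2^{-p}N_p(ht)^p\min\{S(s),S(t)\},\qquad0<t\le r.
\]
In view of \eqref{eq:tp}, the last integral is at most $r2^{-q}S(s)$ in norm,
and the $p$th term of the sum is at most
$(1+r)2^{-p}w(hr)^{-1}\sup_{0<t\le r}S(t)w(ht)$. Now let $q\to\infty$.
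\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Let $\mathcal B\subset\DD^{[M]}(X)$ be bounded, with supports in
$K_0\Subset X$. Choose $r>0$ and $K\Subset V$ such that $K_0\times[-3r,3r]$
lies in the interior of $K$. For $0<t\le2r$ put
\[
S(t)=\sup\{|f(x,s)|\mid(x,s)\in K,\ |s|\ge t\}.
\]
This function is non-increasing, and $S(t)w(ht)\le\|f\|_{K,h}$ for all $h>0$.
The constants below do not depend on $f$, $t$, $p$ or the test functions.

By the last statement of (R), $|F(x,3r)|\le CS(2r)$ for $x\in K_0$. Integrate
\eqref{eq:paired} downwards from $3r$, successively for $j=1,\dots,m$. Since
$\deg Q_{j-1}\le n$ and $(1+|\xi|)^n=\lambda^m$, we obtain
\begin{equation}\label{eq:Fbound}
|\langle F(t),\psi\rangle|
\le CS(t)\max_{|\alpha|\le n}\sup|D^\alpha\psi|
\le CS(t)\int\lambda^m|\widehat\psi|\,d\xi
\end{equation}
for $0<t\le2r$ and all smooth $\psi$ supported in $K_0$.

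Let $\varphi\in\mathcal B$ and $u(t)=\langle F(t),\varphi\rangle$. The $i$th
component of $D_t^pu(t)=\langle A(D_x)^pF(t),\varphi\rangle$ is
$\sum_j\langle F_j(t),\psi_{ij}\rangle$, where $\psi_{ij}$ is supported in
$K_0$ and $\widehat{\psi_{ij}}(\xi)=(A(-\xi)^p)_{ij}\,\widehat\varphi(\xi)$.
Thus \eqref{eq:Fbound}, \eqref{eq:B} and the definition of $\Omega$ give
\begin{align*}
|u^{(p)}(t)|+|u^{(p+1)}(t)|
&\le CS(t)\int\lambda^{2m}(L\lambda)^p|\widehat\varphi|\,d\xi\\
&\le C(h/2)^p\,p!\,N_p\,S(t)
\int\lambda^{2m}\,\Omega_{h/(2L)}\,|\widehat\varphi|\,d\xi.
\end{align*}
For all $h>0$ (for all large $h$), the last integral is bounded on $\mathcal B$
by Lemma \ref{lem:PW}$(i)$, and $w(hr)>0$ by \eqref{eq:pos}. We apply Lemma
\ref{lem:taylor} and argue in the same way for $t<0$. For these $h$ we get
\[
\sup_{\varphi\in\mathcal B}\ \sup_{0<|t|\le r}|\langle F(t),\varphi\rangle|
\le C_h\|f\|_{K,h}.
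\]
Hence $f=F_m$ is weakly bounded, and
$\sup_{\varphi\in\mathcal B}|\langle\bv^m_1(f),\varphi\rangle|
\le2C_h\|f\|_{K,h}$. This estimate uses $f$ only near $K$, so it also holds on
each $V_l\supset K$. The continuity of $\bv_1^m$ follows.
\end{proof}

\section{A Poisson integral with controlled growth}\label{sec:poisson}

We next construct zero solutions with prescribed, compactly supported boundary
values.

\begin{proposition}\label{prop:poisson}
For every $T\in\EE'^{[M]}(\R^d)^m$ there is
$f_T\in C^\infty_{P,[M],a}(\R^{d+1}\setminus\R^d)$ with $\bv^m_1(f_T)=T$.
Moreover, $f_T=G(D_x)g$, where $G(D_x)$ is an ultradifferential operator of
class $[M]$ and $g\in C^\infty_P(\R^{d+1}\setminus\R^d)$ is bounded on every
strip $0<|t|\le r$.
\end{proposition}

The following lemma is needed only for the second assertion.

\begin{lemma}\label{lem:G}
Let $T\in\EE'^{[M]}(\R^d)^m$ and $q\ge0$. There is an ultradifferential
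operator $G(D_x)$ of class $[M]$ such that $G\ge1$ and
$\lambda^q|\widehat T|\le CG$ on $\R^d$.
\end{lemma}

\begin{proof}
We claim that there is a positive sequence $(h_p)$, which is constant (which
tends to infinity), such that
\[
\lambda^q|\widehat T(\xi)|\le\sup_p\frac{|\xi|^p}{h_p^pM_p}
\qquad\text{for large }|\xi|.
\]
We use Lemma \ref{lem:PW}$(ii)$ with $q+1$ in place of $q$. In the Beurling
case it gives the claim at once. In the Roumieu case it gives numbers
$\rho_j\nearrow\infty$ with
$\lambda^q|\widehat T(\xi)|\le e^{\omega_M(|\xi|/j)}$ for $|\xi|\ge\rho_j$.
Choose integers $p_j\nearrow\infty$ such that, for $|\xi|\le\rho_{j+1}$, the
supremum defining $\omega_M(|\xi|/j)$ is attained at some $p\le p_j$. Put
$h_p=\min\{j\mid p\le p_j\}$. Then $h_p\to\infty$, and $h_p\le j$ for
$p\le p_j$, so the claimed inequality holds on each annulus
$\rho_j\le|\xi|\le\rho_{j+1}$. Now
\[
G(\xi)=\sum_{p=0}^\infty\frac{(\xi_1^2+\dots+\xi_d^2)^p}{(h_p^pM_p)^2}
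\]
satisfies both inequalities of the lemma. It is of class $[M]$ because
$M_{2p}\le CH^{2p}M_p^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poisson}]
For $|\xi|\ge R$, let $\Pi_+(\xi)$ and $\Pi_-(\xi)$ be the spectral projections
of $A(\xi)$ for the upper and the lower half-plane. For $|\xi|<R$ let
$\Pi_+=I$ and $\Pi_-=0$. By \eqref{eq:roots}, $\Pi_++\Pi_-=I$ everywhere.
Define
\[
\mathcal K(\xi,t)=\pm e^{itA(\xi)}\Pi_\pm(\xi)\qquad\text{for }\pm t>0.
\]
Then $D_t\mathcal K=A\mathcal K$ and
$\mathcal K(\xi,0^+)-\mathcal K(\xi,0^-)=I$.

By \eqref{eq:roots} and \eqref{eq:B}, there is $c>0$ such that for $|\xi|\ge R$
the eigenvalues $z$ of $B(\xi)$ satisfy $|z|\le L$ and
$|\operatorname{Im}z|\ge2c$. Let $\Gamma_\pm$ be the boundary of
$\{|z|<L+1,\ \pm\operatorname{Im}z>c\}$. For such $\xi$ and $\pm t>0$,
\[
\mathcal K(\xi,t)=\pm\frac1{2\pi i}\int_{\Gamma_\pm}e^{it\lambda z}\,
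\Lambda^{-1}(z-B(\xi))^{-1}\Lambda\,dz,
\]
and $(z-B(\xi))^{-1}$ is uniformly bounded on $\Gamma_\pm$ by Cramer's rule.
Hence, for every $r>0$,
\begin{equation}\label{eq:K}
|\mathcal K(\xi,t)|\le C_r\lambda^{m-1}e^{-c|t|\lambda},\qquad
\xi\in\R^d,\ 0<|t|\le r;
\end{equation}
for $|\xi|<R$ this is trivial. Put
\begin{equation}\label{eq:poisson}
F(x,t)=(2\pi)^{-d}\int e^{ix\xi}\,\mathcal K(\xi,t)\widehat T(\xi)\,d\xi,
\qquad f_T=F_m.
\end{equation}
Fix $q\geq 0$ such that $\lambda^{m-1-q}$ is integrable, and let $k\ge0$. By
\eqref{eq:K}, Lemma \ref{lem:PW}$(ii)$ and \eqref{eq:young}, for some $h>0$
(for all $h>0$) and all $r>0$,
\[
w(ch|t|)\,\lambda^k\,|\mathcal K(\xi,t)\widehat T(\xi)|\le C\lambda^{m-1-q},
\qquad0<|t|\le r.
\]
Together with \eqref{eq:pos}, this allows us to differentiate
\eqref{eq:poisson} under the integral sign for $t\ne0$. So $F$ is a smooth
solution of $D_tF=A(D_x)F$, and it is the vector associated with the zero
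solution $f_T$. The case $k=0$ shows that
$f_T\in C^\infty_{P,[M],a}(\R^{d+1}\setminus\R^d)$. For
$\varphi\in\DD^{[M]}(\R^d)$ we have
\[
\langle F(t)-F(-s),\varphi\rangle=(2\pi)^{-d}\int
\bigl(\mathcal K(\xi,t)-\mathcal K(\xi,-s)\bigr)
\widehat T(\xi)\widehat\varphi(-\xi)\,d\xi.
\]
By \eqref{eq:K}, Lemma \ref{lem:PW} and dominated convergence, this tends to
$\langle T,\varphi\rangle$ as $t,s\to0^+$. Thus $\bv_1^m(f_T)=T$.

Finally, take $G$ from Lemma \ref{lem:G}, and define $g$ like $f_T$ but with
$\widehat T/G$ in place of $\widehat T$. As $G\ge1$, the argument above shows
that $g$ is a zero solution. For $0<|t|\le r$ the integrand is
$O(\lambda^{m-1-q})$, so $g$ is bounded there. The terms of the series $G(\xi)$
are non-negative, and dominated convergence yields $G(D_x)g=f_T$.
\end{proof}

\section{Main results}\label{sec:main}

We begin with the kernel of the boundary value map.

\begin{proposition}\label{prop:kernel}
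If $f\in C^\infty_P(V\setminus X)$ is weakly bounded and $\bv_1^m(f)=0$, then
$f$ extends to an element of $C^\infty_P(V)$.
\end{proposition}

\begin{proof}
The statement is local, so we assume that $0\in X$ and extend $f$ near $0$. Put
$Z_k=\{x\in\R^d\mid|x|<k\varepsilon\}$ and $I_k=(-k\varepsilon,k\varepsilon)$,
with $\varepsilon>0$ so small that $\overline{Z_4\times I_2}\subset V$. Let $E$
be any fundamental solution of $P(D)$. Let $\chi(x,t)=\chi_1(x)\chi_2(t)$,
where $\chi_1\in\DD^{[M]}(Z_1)$ and $\chi_2\in\DD(I_1)$ equal $1$ near $0$, and
set
\[
\Psi=\delta-P(D)(\chi E)=P(D)\bigl((1-\chi)E\bigr).
\]
The first expression shows that $\Psi$ has compact support in $Z_1\times I_1$,
and that $v=v*\Psi$ on $Z_2\times I_1$ for every distribution solution $v$ of
$P(D)v=0$ on $Z_3\times I_2$. Since $E$ is a zero solution off the origin, the
second expression, (R) and \eqref{eq:incl} show that $\Psi$ is smooth and that
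$\{(D^\beta\Psi)(\cdot,t)\mid t\in\R\}$ is bounded in $\DD^{[M]}(Z_1)$ for each
$\beta\in\N_0^{d+1}$.

By Proposition \ref{prop:limits}, the functions $F_j(\cdot,s)$ with
$0<|s|<2\varepsilon$ are equicontinuous on $\DD^{[M]}(Z_4)$. Differentiation
under the integral sign therefore shows that
\[
\widetilde f(x,t)=\int_{I_2}\langle f(s),\Psi(x-\cdot\,,t-s)\rangle\,ds
\]
is smooth on $Z_3\times I_1$.

Let $\varphi\in\DD^{[M]}(Z_1)$ and denote convolution in $x$ by $*_x$. The
function $F*_x\varphi$ is bounded on $Z_3\times I_2$ and solves
\eqref{eq:horner} for $t\ne0$. For each $x$ its one-sided limits at $t=0$
agree, because $\bv(F)=0$. Integrating by parts over $|t|>\eta$ and letting
$\eta\to0$, we see that it solves \eqref{eq:horner} on all of $Z_3\times I_2$
in the sense of distributions. Hence $P(D)(f*_x\varphi)=0$ there. By Fubini's
theorem,
\[
f*_x\varphi=(f*_x\varphi)*\Psi=\widetilde f*_x\varphi
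\qquad\text{on }Z_2\times(I_1\setminus\{0\}).
\]
Letting $\varphi$ run through an approximate identity gives $f=\widetilde f$ on
this set. By continuity, $P(D)\widetilde f=0$ on $Z_2\times I_1$.
\end{proof}

In the next two theorems, the standing assumptions of Section \ref{sec:prelim}
are in force. In particular, $P$ may be any hypoelliptic polynomial with
$a_0=b_0=a$, and $M$ any weight sequence satisfying $(M.4)_a$, with
$p!^{1/a}\prec M$ in the Beurling case.

\begin{theorem}[{\cite[Theorem 6.6]{DK}}]\label{thm:main1}
For $f\in C^\infty_P(V\setminus X)$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $f\in C^\infty_{P,[M],a}(V\setminus X)$.
\item[$(ii)$] $\bv(D_t^lf)$ exists in $\DD'^{[M]}(X)$ for all $l\in\N_0$.
\item[$(iii)$] $\bv(f)$ exists in $\DD'^{[M]}(X)$.
\item[$(iv)$] For each open, relatively compact $Y\subset X$ there is $r>0$
such that $\{f(\cdot,t)\mid0<|t|<r\}$ is bounded in $\DD'^{[M]}(Y)$.
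\item[$(v)$] For each open, relatively compact $Y\subset X$ there are $r>0$, an
ultradifferential operator $G(D_x)$ of class $[M]$ and bounded zero solutions
$g_1,g_2$ of $P(D)$ on $(Y\times(-r,r))\setminus Y$ such that
$f=G(D_x)g_1+g_2$ there.
\end{itemize}
\end{theorem}

\begin{proof}
Condition $(iv)$ says that $f$ is weakly bounded. So $(i)\Rightarrow(iv)$ is
contained in Proposition \ref{prop:bounded}, and $(iv)\Rightarrow(ii)$ in
Proposition \ref{prop:limits}. The implications
$(ii)\Rightarrow(iii)\Rightarrow(iv)$ are clear, and $(v)\Rightarrow(iv)$ holds
because $G(D_x)$ is continuous on $\DD'^{[M]}(Y)$.

It remains to derive $(i)$ and $(v)$ from $(iv)$. Let $Y\subset X$ be open and
relatively compact. Choose $\chi\in\DD^{[M]}(X)$ equal to $1$ on an open set
$Y'\supset\overline Y$, and put $T=\chi\bv_1^m(f)$. By Proposition
\ref{prop:poisson}, $\bv_1^m(f-f_T)=0$ on $Y'$. By Proposition
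\ref{prop:kernel}, $f-f_T$ extends to a zero solution $g_2$ on the open set
$(V\setminus X)\cup Y'$. Thus
\[
f=f_T+g_2=G(D_x)g+g_2,
\]
with $G$ and $g$ as in Proposition \ref{prop:poisson}. This gives $(v)$ for
every $r$ with $\overline Y\times[-r,r]\subset V$. It also gives the growth
estimate of Definition \ref{def:space} on every $K\Subset V$ with
$K\cap X\subset Y$. As $Y$ is arbitrary, $(i)$ follows.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.7]{DK}}]\label{thm:main2}
Let $V$ be $P$-convex for supports. For $k=1,2$ the sequence
\[
0\longrightarrow C^\infty_P(V)\longrightarrow
C^\infty_{P,[M],a}(V\setminus X)\xrightarrow{\ \bv^m_k\ }
\DD'^{[M]}(X)^m\longrightarrow0
\]
is exact, and $\bv^m_k$ is continuous and open.
\end{theorem}

\begin{proof}
We may take $k=1$. The map is continuous by Proposition \ref{prop:bounded}, and
its kernel is $C^\infty_P(V)$ by Proposition \ref{prop:kernel}.

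For surjectivity we use the standard solution of a Cousin problem. Let
$T\in\DD'^{[M]}(X)^m$. Take a locally finite cover $(U_i)$ of $V$ by relatively
compact open subsets, a partition of unity $\chi_i\in\DD^{[M]}(U_i\cap X)$ on
$X$, and functions $\theta_i\in\DD(U_i)$ equal to $1$ near
$K_i=\supp\chi_i\times\{0\}$. By Proposition \ref{prop:kernel}, the function
$f_i=f_{\chi_iT}$ extends smoothly to $\R^{d+1}\setminus K_i$. Hence
$(\theta_i-1)f_i$ extends smoothly to $\R^{d+1}$. Put $g=\sum_i\theta_if_i$ on
$V\setminus X$. Let $U\subset V$ be open and relatively compact, and let $J$ be
the finite set of all $i$ with $U_i\cap U\ne\emptyset$. Then
\[
g-\sum_{i\in J}f_i\quad\text{extends smoothly to }U.
\]
In particular, $P(D)g$ extends to an element of $C^\infty(V)$. By (S) there is
$v\in C^\infty(V)$ with $P(D)v=P(D)g$ on $V\setminus X$. On each $U$, the zero
solution $f=g-v$ differs from $\sum_{i\in J}f_i$ by a smooth function.
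Therefore $f\in C^\infty_{P,[M],a}(V\setminus X)$ and
$\bv^m_1(f)=\sum_i\chi_iT=T$.

Openness follows as in \cite{DK}. The domain is a countable projective limit of
(LB)-spaces (a Fr\'echet space), hence webbed. The target is the strong dual of
a complete Schwartz space, hence ultrabornological. By De Wilde's theorem, a
continuous linear surjection from a webbed space onto an ultrabornological
space is open. For these facts see \cite[Chapter 24]{MV}.
\end{proof}

\section{Semi-elliptic operators and Gevrey classes}\label{sec:gevrey}

To obtain Theorem \ref{thm:gevrey} we still have to treat cylinders. The
following lemma is known (see \cite[Section 7]{DK}); we include a direct proof.

\begin{lemma}\label{lem:cylinder}
For every open interval $I$, the set $X\times I$ is $P$-convex for supports.
\end{lemma}

\begin{proof}
Let $K\Subset X$, let $J\subset I$ be a compact interval, and let
$\varphi\in\DD(X\times I)$ satisfy $\supp P(-D)\varphi\subseteq K\times J$. The
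supports of $\varphi$ and $P(-D)\varphi$ have the same convex hull
\cite[Theorem 7.3.2]{H1}, so $\supp\varphi\subseteq\operatorname{ch}K\times J$.
This suffices if $X=\R^d$. Otherwise let $\delta=\dist(K,\R^d\setminus X)$.

Outside $K\times\R$, the function $\varphi$ is a zero solution of $P(-D)$, to
which (R) also applies. If $a\le1$, then $\varphi(x,\cdot)$ is real analytic
for $x\notin K$, and hence zero. If $a>1$, then $\varphi(\cdot,t)$ is real
analytic off $K$ and vanishes near $\R^d\setminus X$. It therefore vanishes on
every open ball of radius $\delta$ with centre in $\R^d\setminus X$. In both
cases
\[
\supp\varphi\subseteq
\{x\in\operatorname{ch}K\mid\dist(x,\R^d\setminus X)\ge\delta\}\times J
\Subset X\times I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gevrey}]
By Lemma \ref{lem:semi}, $P$ satisfies \eqref{eq:deg} and \eqref{eq:roots} with
$a=n/m$. The weight sequence $M_p=p!^\sigma$ has $N_p=p!^s$ and $\nu_p=p^s$,
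where $s=a\sigma-1\ge0$. In particular, $(M.4)_a$ holds.

In case $(a)$ we have $s>0$, so $p!^{1/a}\prec M$. The inequalities
$\frac12e^{\rho/2}\le\sup_p\rho^p/p!\le e^\rho$, applied with $\rho=t^{-1/s}$,
give
\[
e^{-st^{-1/s}}\le w(t)\le2^se^{-st^{-1/s}/2}.
\]
Hence $C^\infty_{P,[M],a}(V\setminus X)=C^\infty_{P,[a\sigma]}(V\setminus X)$
as locally convex spaces. In case $(b)$ we have $s=0$, so
$C^\infty_{P,\{M\},a}(V\setminus X)=C^\infty_P(V\setminus X)$. All assertions
now follow from Theorems \ref{thm:main1} and \ref{thm:main2} and Lemma
\ref{lem:cylinder}.
\end{proof}

\end{document}
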